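\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Proper actions on spaces with a pro-monomorphic end]{A classification of proper group actions on spaces with a pro-monomorphic end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharpening a theorem of Wright, Geoghegan and Guilbault proved that if $\Z$ acts by covering transformations on a simply connected one-ended locally compact ANR whose fundamental group at infinity is pro-monomorphic, then that fundamental group at infinity is stable, finitely generated and free. We remove the hypothesis of simple connectivity, and we determine all the groups which can act.

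Let $X$ be a one-ended locally compact ANR with finitely generated fundamental group $\pi$ and pro-monomorphic fundamental group at infinity, and let a group $G$ which is not locally finite act properly on $X$. We show that the fundamental group at infinity is stable, and is a double $\Gamma$ of $\pi$ along finitely many finitely generated subgroups. Moreover, at least one of the following holds:
\begin{itemize}
\item $\Gamma\to\pi$ is an isomorphism;
\item $\Gamma\cong\Z\times\pi$, and $G$ acts properly on the Euclidean or hyperbolic plane;
\item $G$ is virtually cyclic.
\end{itemize}
The action need not be cocompact, and $G$ need not be finitely generated. When $\pi$ is finitely presented, every pair $(\Gamma,G)$ on this list occurs. Locally finite groups, on the other hand, impose no such restrictions.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the way in which the end of a space and the groups acting on that space constrain one another.

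\medskip

Let $X$ be a connected one-ended locally compact ANR, for instance a manifold or a locally finite complex. Assume that its fundamental group at infinity is pro-monomorphic, i.e., can be represented by an inverse sequence of monomorphisms. Let a discrete group $G$ act \emph{properly} on $X$: for each compact $K$, only finitely many $g\in G$ satisfy $gK\cap K\neq\varnothing$. Actions by covering transformations are the main examples.

\medskip

\noindent\textbf{Question 1:} \emph{What can the fundamental group at infinity of $X$ be?}

\medskip

\noindent\textbf{Question 2:} \emph{Given the fundamental group at infinity, what can $G$ be?}

\medskip

We take these in turn, recalling in each case what is already known.

\medskip

\noindent\textbf{Concerning Question 1}

\medskip

In the course of showing that many contractible open manifolds cover only themselves, Wright \cite{Wr} proved that when $X$ is simply connected and $G=\Z$, the fundamental group at infinity is an inverse sequence of finitely generated free groups. Geoghegan and Guilbault added stability.

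\begin{theorem}[{\cite[Th.1.2]{GG}}]\label{Th: GG}
Suppose $X$, as above, is simply connected and admits an action of $\Z$ by covering transformations. Then its fundamental group at infinity is stable and is free of finite rank.
\end{theorem}

Geoghegan, Guilbault and Mihalik \cite{GGM1} later showed that such an $X$ is properly $2$-equivalent to the product of a tree with a line, and that for this it is enough for the generator of $\Z$ to be ``coaxial''. In \cite{GGM2} they gave a criterion for semistability in terms of actions of finitely generated groups. See \cite{Mi} for a survey. All of these results assume that $X$ is simply connected.

To state a theorem without that assumption, let $\Lambda_0,\dots,\Lambda_k$ be subgroups of a group $\pi$, where $k\geq0$. The \emph{double of $\pi$ along} $\Lambda_0,\dots,\Lambda_k$ is the fundamental group of the graph of groups having two vertices, both labeled $\pi$, joined by edges labeled $\Lambda_0,\dots,\Lambda_k$, all edge maps being inclusions. It retracts onto $\pi$ with free kernel. Such groups are familiar from the ends of products $Y\times\R$; see \cite{GM2}, \cite{Gu} and \cite[\S3]{GG}. Our first main theorem says that no others arise.

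\begin{theorem}\label{Th: double}
Let $X$ be a connected one-ended locally compact ANR with finitely generated fundamental group $\pi$ and pro-monomorphic fundamental group at infinity. Suppose a group $G$ which is not locally finite acts properly on $X$. Then the fundamental group at infinity of $X$ is stable, and is a double $\Gamma$ of $\pi$ along finitely many finitely generated subgroups. The inclusion-induced homomorphism $\Gamma\to\pi$ is the standard retraction. In particular it is a split epimorphism with free kernel, and $\Gamma$ is finitely presented if $\pi$ is.
\end{theorem}

A double of the trivial group is free of rank $k$, so Theorem \ref{Th: GG} is a special case. Neither it nor Wright's theorem is assumed in the proof.

\begin{example}
Let $M$ be a compact connected manifold with nonempty connected boundary. If $\inte M$ is an infinite cyclic covering space, then $\pi_1(\partial M)$ is a double of $\pi_1(M)$. So if $\pi_1(\partial M)$ has no nontrivial free normal subgroup, then $\pi_1(\partial M)\to\pi_1(M)$ is an isomorphism.
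\end{example}

\begin{remark}
Stability can fail if $\pi$ is infinitely generated, or if $X$ has more than one end. It can also fail for every countable locally finite $G$, even when $X$ is simply connected and the action is free. See \S\ref{Sec: examples}.
\end{remark}

\medskip

\noindent\textbf{Concerning Question 2}

\medskip

Two answers are given in \cite{GG}, both for a simply connected $X$ which is not simply connected at infinity. An action of $\Z\times\Z$ by covering transformations must be cocompact \cite[Th.1.3]{GG}. A group which acts cocompactly and has an element of infinite order must be virtually a surface group \cite[Th.1.4]{GG}; this draws on work of Farrell \cite{Fa} and Bowditch \cite{Bo2}. Our second main theorem settles the question for all groups and all proper actions.

\begin{theorem}\label{Th: groups}
Let $X$, $\pi$, $G$ and $\Gamma$ be as in Theorem \ref{Th: double}. Then at least one of the following holds.
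\begin{enumerate}
\item $\Gamma\to\pi$ is an isomorphism.
\item $\Gamma\to\pi$ is the projection $\Z\times\pi\to\pi$, and $G$ acts properly by isometries on the Euclidean or the hyperbolic plane.
\item $G$ is virtually cyclic.
\end{enumerate}
If (1) fails and some finitely generated subgroup of $G$ is not virtually free, then that subgroup acts cocompactly on $X$, and $G$ is virtually a closed surface group.
\end{theorem}

The action in (2) may have a finite kernel. For finitely presented $\pi$, Examples \ref{Ex: all} and \ref{Ex: product} realize every pair $(\Gamma,G)$, with $G$ countable, that the two theorems allow. Theorem \ref{Th: groups} contains both of the results just quoted from \cite{GG}. Together with the examples it gives:

\begin{corollary}
A countable group acts properly on some simply connected one-ended locally compact ANR, whose fundamental group at infinity is pro-monomorphic but not pro-trivial, if and only if it is locally finite or acts properly by isometries on the Euclidean or the hyperbolic plane.
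\end{corollary}

\begin{example}
Alternative (1) is forced as soon as $G$ contains $\Q$, or $A_5\ast A_5$, or an infinite finitely generated torsion group.
\end{example}

\medskip

\noindent\textbf{Rays in the acting group}

\medskip

Our starting point is the ratchet argument of \cite{Wr}, applied along an arbitrary ray in $G$. Two diverging rays give neighborhoods of infinity which are unions of two pieces, and these produce the double. A third ray forces the kernel of $\Gamma\to\pi$ to be cyclic. If the kernel is nontrivial we then obtain winding numbers. The use of winding numbers to recognize planar groups comes from Bowditch \cite{Bo2}, and we quote his theorem once an action is known to be cocompact. The work here lies in proving cocompactness, and in treating the groups for which it fails.

\medskip

\noindent\textbf{Layout}

\medskip

Background material is collected in \S\ref{Sec: background}. In \S\ref{Sec: two rays} we construct the neighborhoods of infinity just mentioned and prove stability. Examples are given in \S\ref{Sec: examples}, and the proof of Theorem \ref{Th: double} is completed in \S\ref{Sec: edge groups}. Winding numbers are developed in \S\ref{Sec: winding}, and \S\ref{Sec: groups} is devoted to Theorem \ref{Th: groups}.

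\section{Definitions and Background}\label{Sec: background}

We use the terminology of \cite{Ge} and \cite[\S2]{GG} for inverse sequences and ends.

\subsection{Algebra of inverse sequences}\label{Sub: algebra}

An inverse sequence is \emph{stable} if it is pro-isomorphic to a constant one. We need three elementary facts.
\begin{enumerate}
\item[(a)] Let $\theta_i:L_i\to L_i'$ be epimorphisms commuting with the bonds. If for each $i$ some $\ker\theta_k$ maps trivially into $L_i$, then $(\theta_i)$ is a pro-isomorphism.
\item[(b)] Suppose that, in each term of an inverse sequence of sets, the images of the later terms are eventually constant (the \emph{Mittag-Leffler} condition). Then these eventual images form a sequence of surjections, whose inclusion into the given sequence is a pro-isomorphism.
\item[(c)] In a pro-monomorphic sequence of epimorphisms, all but finitely many bonds are isomorphisms.
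\end{enumerate}

Let a group $\pi$ act on a nonempty set $S$. Form the graph with two vertices $+$ and $-$ and with one edge from $+$ to $-$ for each $s\in S$. Let $F(S)$ be its fundamental group based at $+$, a free group of rank $|S|-1$. Then $\pi$ acts on the graph, fixing both vertices. The assignment $S\mapsto F(S)\rtimes\pi$ is a functor which preserves surjections. If $S=\pi/\Lambda_0\sqcup\dots\sqcup\pi/\Lambda_k$, then Bass--Serre theory identifies $F(S)\rtimes\pi$ with the double of $\pi$ along the $\Lambda_i$. The \emph{standard retraction} is the projection to $\pi$.

\subsection{Topology at the end of a space}

Spaces are separable and metrizable. A set is \emph{bounded} if its closure is compact, and $\Fr$ denotes the frontier. Let $X$ be a connected one-ended locally compact ANR. Its fundamental group at infinity is pro-monomorphic if and only if $X$ has a \emph{compact core} \cite[\S2.2]{GG}. This is a compactum $C$ such that, for each compact $D\supseteq C$, there is a compact $E\supseteq D$ with the following property:
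\begin{equation}\label{core}
\text{a loop in $X-E$ which contracts in $X-C$ also contracts in $X-D$.}
\end{equation}
A stable fundamental group at infinity does not depend on the base ray.

Let $p:\wt X\to X$ be the universal covering, with deck group $\pi$. For $A\subseteq X$ we write $\wt A=p^{-1}(A)$. Call $A$ \emph{full} if $\wt A$ is nonempty and path connected, or equivalently, if $A$ is path connected and $\pi_1(A)\to\pi_1(X)$ is onto. A path connected set containing a full set is full. Every compactum lies in a path connected compactum: write it as an image of the Cantor set and fill the gaps by paths with diameters tending to $0$. So if $\pi$ is finitely generated, every compactum lies in a full compactum.

Let $W$ be an open subset of a locally path connected space, and suppose $\Fr W$ is labeled, in a locally constant way, by elements of an abelian group. Cut a path into subpaths, each meeting at most one label. A subpath from $x$ to $y$ which meets the label $m$ contributes $(1_W(y)-1_W(x))m$, and a subpath which misses $\Fr W$ contributes $0$. The indicator function $1_W$ is constant on subpaths of the second kind, so the sum is independent of the subdivision. We call it the \emph{crossing number}. It is additive and vanishes on small loops, so it is invariant under homotopy rel endpoints.

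\begin{lemma}\label{Lem: frontier}
If $T\subseteq X$ is closed and full, then each component $W$ of $X-T$ has connected frontier.
\end{lemma}

\begin{proof}
Otherwise split $\Fr W$ into two nonempty closed sets, labeled $0$ and $1$. The crossing number vanishes on loops in $T$, and hence on all loops. Now enter $W$ by a short path from a point labeled $1$, travel in $W$, leave by a short path to a point labeled $0$, and return in $T$. This loop has crossing number $1$.
\end{proof}

\begin{lemma}\label{Lem: orbits}
Let $H$ act on a locally connected space $Y$. Let $T$ be closed and invariant, and let $Z=HQ_0$, where $Q_0\subseteq Y-T$ is compact. Then the components of $Y-T$ which meet $Z$ fall into finitely many orbits. If $W$ is a component with stabilizer $P$, then $W\cap Z\subseteq PQ$ for some compact $Q$.
\end{lemma}

\begin{proof}
Only finitely many components meet $Q_0$. Let $h_1^{-1}W,\dots,h_m^{-1}W$ be the translates of $W$ among them, and put $Q=\bigcup h_iQ_0$. If $q\in Q_0$ and $hq\in W$, then $hh_i^{-1}\in P$ for some $i$, so $hq\in PQ$.
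\end{proof}

\subsection{Rays in groups}

A \emph{ray} in $G$ is a sequence $\rho=(g_i)_{i\geq0}$ of distinct elements whose set of \emph{steps} $g_i^{-1}g_{i+1}$ is finite. Rays $(g_i)$ and $(g_k')$ \emph{diverge} if each finite subset of $G$ contains $g_i^{-1}g_k'$ for only finitely many pairs $(i,k)$. Rays $\rho$ and $\rho'$ are \emph{parallel} if $\rho\subseteq\rho'\Phi$ and $\rho'\subseteq\rho\Phi$ for some finite $\Phi\subseteq G$.

Suppose $G$ acts properly on $X$ and $K$ is compact. The set $\rho K=\bigcup_i g_iK$ is closed, and its \emph{tails} $\bigcup_{i\geq n}g_iK$ eventually miss any given compactum. If $\rho$ and $\rho'$ diverge, then $\rho K\cap\rho'K$ is compact and late tails of $\rho K$ miss $\rho'K$. A \emph{track} of $\rho$ is a map $r:[0,\infty)\to X$ such that, for some compact $K$, $r([i,i+1])\subseteq g_iK$ for all $i$. Tracks exist and are proper.

\begin{lemma}\label{Lem: tripod}
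Let $\Delta$ be a Cayley graph of an infinite finitely generated group $H$.
\begin{enumerate}
\item There are two diverging geodesic rays starting at $1$.
\item If $H$ is not virtually cyclic, there are three which diverge pairwise.
\item If $H$ is not virtually free, these three can be chosen to determine the same end of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All limits below are pointwise limits of subsequences. A limit of longer and longer geodesic segments centered at $1$ is a geodesic line $L$. Its halves $L^\pm$ give (1).

If $H$ is not virtually cyclic, it is not quasi-isometric to $\R$. So for each $n$ there are vertices $u_n$ and $y_n\in L$ with $d(u_n,L)=d(u_n,y_n)=n$. Translate $L\cup[y_n,u_n]$ by $y_n^{-1}$ and take a limit. We obtain a geodesic line $L'$ through $1$ and a geodesic ray $\rho$ from $1$ with $d(\rho(i),L')=i$. This gives (2).

If $H$ is not virtually free, $\Delta$ is not quasi-isometric to a tree \cite[Ch.20]{DK}. By Manning's bottleneck criterion \cite[Th.4.6]{Ma}, for each $n$ there is then a geodesic segment whose endpoints are joined outside the $n$-ball about its midpoint. Center these segments and let $L$ be a limit. For each $k$, the vertices $L(\pm k)$ are joined outside the open $k$-ball about $1$, so $L^+$ and $L^-$ determine the same end.

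Given $n$, take an edge path from $L^+$ to $L^-$ outside the $10n$-ball about $1$. None of its vertices is within $2n$ of both halves. Let $v$ be its first vertex within $n$ of $L^-$, let $u_n$ be the last earlier vertex within $n$ of $L^+$, and let $y_n\in L^+$ be nearest to $u_n$. Then $d(u_n,L)=n$. Following the path from $u_n$ to $v$, and then a shortest path to $L^-$, we join $u_n$ to $L$ outside the open $n$-ball about $y_n$. Thus, for $k\leq n$, the three vertices of $L\cup[y_n,u_n]$ at distance $k$ from $y_n$ are joined outside the open $k$-ball about $y_n$. This property passes to the limit taken in (2).
\end{proof}

\subsection{Planar groups}

The following two theorems are used only in \S\ref{Sec: groups}.

\begin{theorem}[Bowditch {\cite[Th.0.1]{Bo2}}]\label{Th: Bowditch}
If $G$ is finitely presented and $H^2(G;\Q G)$ has a $G$-invariant subspace of dimension one, then $G$ is virtually the fundamental group of a closed aspherical surface.
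\end{theorem}

Such a group acts properly by isometries on the Euclidean or the hyperbolic plane, by Bieberbach theory or by Nielsen realization \cite{Ke}.

\begin{theorem}[Tukia, Gabai, Casson--Jungreis \cite{Tu,Ga,CJ}]\label{Th: convergence}
Suppose $G$ acts on the circle by homeomorphisms, and the induced action on the space of distinct triples is proper. Then the action is conjugate to the boundary action of a proper isometric action on the hyperbolic plane.
\end{theorem}

See \cite{Bo1} for the formulation in terms of triples.

\section{Neighborhoods of infinity determined by two rays and their fundamental groups}\label{Sec: two rays}

From now on, except in \S\ref{Sec: examples}, $X$, $\pi$ and $G$ satisfy the hypotheses of Theorem \ref{Th: double}, and $C$ is a compact core. The first lemma is Wright's argument \cite{Wr}.

\begin{lemma}\label{Lem: ratchet}
Given a ray $\rho$ and a compactum $D$, there is a compactum $E$ such that every loop in $X-\rho E$ which contracts in $X$ contracts in $X-D$.
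\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of steps of $\rho=(g_i)$. Choose $E$ as in (\ref{core}) for the compactum $D'=C\cup\Sigma^{-1}C\cup g_0^{-1}D$. A contraction of the loop misses $g_iC$ for some $i$. Since the loop misses $g_iE$, it then contracts in $X-g_iD'$, and so in $X-g_{i-1}C$ if $i>0$. By downward induction it contracts in $X-g_0D'\subseteq X-D$.
\end{proof}

Fix diverging rays $\rho_\pm=(g_i^\pm)$; they exist by Lemma \ref{Lem: tripod}. Call a compactum $K$ \emph{large} if it is full, $K\cap\sigma K\neq\varnothing$ for each step $\sigma$ of either ray, and $g_0^+K\cap g_0^-K\neq\varnothing$. Then the tails of $\rho_\pm K$ are full, and so is
\[
T_K=\rho_+K\cup\rho_-K.
\]
Let $A_K^+$ be the component of $X-\rho_-K$ containing the late tails of $\rho_+K$. Define $A_K^-$ symmetrically, and put
\[
N_K=A_K^+\cup A_K^-,\qquad S_K=\pi_0\bigl(\wt A_K^+\cap\wt A_K^-\bigr).
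\]
The sets $A_K^\pm$ are open and full, and they decrease as $K$ increases. So the $S_K$ form an inverse system of $\pi$-sets. Each element of $S_K$ is a component of $\wt X-\wt T_K$. When an inverse sequence is wanted, $K$ runs through an exhaustion of $X$ by large compacta.

\begin{lemma}
The $N_K$ form a cofinal family of connected neighborhoods of infinity.
\end{lemma}

\begin{proof}
Choose a compactum $M$ such that $X-M$ is connected and $\rho_\pm K-M\subseteq A_K^\pm$. A frontier point of $A_K^+$ lies in $\rho_-K$, so it lies in $M$ or in $A_K^-$; similarly with the signs reversed. Hence the nonempty set $N_K-M$ is open and closed in $X-M$, and $X-M\subseteq N_K$. Since $X-M$ meets both $A_K^+$ and $A_K^-$, the set $N_K$ is connected. Finally, $N_K$ misses $g_0^+K\cap g_0^-K$.
\end{proof}

In particular, $S_K\neq\varnothing$.

\begin{lemma}\label{Lem: ML}
If $K$ and $K'$ are large and $K\subseteq\inte K'$, then the image of $S_{K'}$ in $S_K$ consists of finitely many $\pi$-orbits. Hence $\{S_K\}$ satisfies the Mittag-Leffler condition.
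\end{lemma}

\begin{proof}
The orbits in $S_K$ correspond to the components of $A_K^+\cap A_K^-$. Let $U$ be a component of $A_{K'}^+\cap A_{K'}^-$, and so of $X-T_{K'}$. If $\Fr U$ were contained in $\rho_-K'$, then $U$ would be all of $A_{K'}^+$. This is impossible, because $A_{K'}^+$ meets $\rho_+K'$. So $\Fr U$ meets $\rho_+K'$, and likewise $\rho_-K'$. It is connected by Lemma \ref{Lem: frontier}, so it meets
\[
\rho_+K'\cap\rho_-K'\cap\Fr T_{K'}.
\]
This compact set misses $T_K$, and is therefore covered by finitely many components of $X-T_K$. Since $\overline U$ misses $T_K$, it lies in one of them.
\end{proof}

Put $S=\varprojlim S_K$. Its elements $s=(s_K)$ will be called the \emph{wings} of the pair $\rho_\pm$.

\begin{proposition}\label{Prop: stable}
The $\pi$-set $S$ is nonempty and has finitely many orbits, and $S\to S_K$ is injective for all sufficiently large $K$. The fundamental group at infinity of $X$ is stable and isomorphic to $\Gamma=F(S)\rtimes\pi$, and $\Gamma\to\pi$ is the projection.
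\end{proposition}

\begin{proof}
A path in $\wt N_K$ with endpoints in $\wt A_K^+$ can be cut into subpaths lying alternately in $\wt A_K^+$ and $\wt A_K^-$, the first and last being in $\wt A_K^+$. If the cut points lie in $a_1,\dots,a_{2m}\in S_K$, we call $a_1a_2^{-1}\cdots a_{2m}^{-1}\in F(S_K)$ the \emph{word} of the path. The open sets $\wt A_K^\pm$ are connected. So by the Generalized Seifert--Van Kampen Theorem, the word depends only on the homotopy class of the path, and it defines an epimorphism $\pi_1(\wt N_K)\to F(S_K)$ whose kernel is normally generated by loops in $\wt A_K^+$ and loops in $\wt A_K^-$.

Use a track of $\rho_+$ as base ray, and fix a lift of it. Base $N_K$ at a point beyond which the track stays in $A_K^+$, and let $y$ be the corresponding point of the lift. A based loop in $N_K$ lifts to a path from $y$ to $\lambda y$ for some $\lambda\in\pi$. Sending the loop to the pair consisting of the word of this path and $\lambda$ defines a homomorphism
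\[
\theta_K:\pi_1(N_K)\longrightarrow F(S_K)\rtimes\pi.
\]
It is onto because $A_K^+$ is full, its kernel is the one just described, and the $\theta_K$ commute with the bonds.

Apply Lemma \ref{Lem: ratchet} to both rays, with $D=X-N_K$. It shows that $\ker\theta_{K'}$ maps trivially into $\pi_1(N_K)$ when $K'$ is large enough. By \S\ref{Sub: algebra}(a), the fundamental group at infinity is represented by $\{F(S_K)\rtimes\pi\}$. Let $S_K'\subseteq S_K$ be the eventual image. By Lemma \ref{Lem: ML} and (b), the sequence of epimorphisms $\{F(S_K')\rtimes\pi\}$ is another representative. By (c) its bonds are eventually injective. Since $ab^{-1}\neq1$ for distinct edges $a$ and $b$, the surjections $S'_{K'}\to S'_K$ are eventually bijections. Thus $S\to S_K'$ is eventually a bijection, and all the assertions follow.
\end{proof}

We write $F=\ker(\Gamma\to\pi)$. From now on the word ``large'' includes the requirement that $S\to S_K$ be injective.

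\begin{remark}\label{Rem: natural}
Replacing $\rho_\pm$ by parallel rays replaces the families $\{A_K^\pm\}$ by families which interleave with them. So $S$ depends only on the unordered pair of parallel classes. For $H\leq G$, let $\wt H$ be the group of pairs consisting of an element of $H$ and a lift of it to $\wt X$. This extension of $H$ by $\pi$ acts properly on $\wt X$. If $H$ preserves the pair of parallel classes, then $\wt H$ acts on $S$.
\end{remark}

A \emph{bridge across} $s_K$ is a path in $\wt X$ which runs first in $p^{-1}(\rho_+K\cap A_K^+)$, then in $s_K$, and then in $p^{-1}(\rho_-K\cap A_K^-)$. Bridges across $s_K$ and $s_K'$ with the same endpoints form a loop whose word is $s_K(s_K')^{-1}$.

\begin{lemma}\label{Lem: bridge}
Let $K$ be large and $M$ compact, and let $\tau_\pm\subseteq A_K^\pm-M$ be tails of $\rho_\pm K$. For every wing $s$ and all $y_\pm\in\wt\tau_\pm$, there is a bridge across $s_K$ from $y_+$ to $y_-$ which misses $\wt M$.
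\end{lemma}

\begin{proof}
Choose a large $K'\supseteq K$ such that $N_{K'}$ misses $M$ and the bounded sets $\rho_\pm K-\tau_\pm$. From a point of $s_{K'}$, follow a path in $\wt A_{K'}^+$ leading to $p^{-1}(\rho_+K)$, and stop when it first meets $\wt T_K$. It lies in $s_K$ until then. Since $A_{K'}^+$ misses $\rho_-K$, it stops in the path connected set $\wt\tau_+$, and we continue in that set to $y_+$. Now do the same on the other side.
\end{proof}

\begin{proposition}\label{Prop: three rays}
Suppose $F\neq1$, and a ray $\rho$ diverges from both $\rho_+$ and $\rho_-$. Then there are exactly two wings $s,s'$, and $\pi$ fixes both; so $\Gamma=\Z\times\pi$. They can be named so that, for all sufficiently large $K$, the late tails of $\rho K$ lie in $p(s_K)$. In that case we say that $\rho$ \emph{lies in} $s$. Bridges across $s_K'$ which lie far enough out then miss $p^{-1}(\rho K)$.
\end{proposition}

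\begin{proof}
Take $K$ so large that the tails of $\rho K$ are full and $K$ contains the set $E$ given by Lemma \ref{Lem: ratchet} for $\rho$ and $C$. A late tail of $\rho K$ misses $T_K$. Its preimage is connected, so it lies in a $\pi$-invariant component $W$ of $\wt X-\wt T_K$. The rest of $\rho K$ is bounded. Hence a bridge across a component other than $W$ misses $p^{-1}(\rho K)$, provided its projection lies far enough out.

Suppose two distinct wings had $K$-coordinates different from $W$. By Lemma \ref{Lem: bridge} there would be loops in $N_K-\rho K$, arbitrarily far out, which lift to loops with nontrivial word. They contract in $X-C$ by Lemma \ref{Lem: ratchet}, and hence in $N_K$ by (\ref{core}). This is a contradiction.

Since $F\neq1$, there are at least two wings. So there are exactly two, and one of them, $s$, has $s_K=W$. It is fixed by $\pi$, and therefore so is the other. As $K$ increases $W$ decreases, so $s$ does not depend on $K$.
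\end{proof}

\section{Examples}\label{Sec: examples}

The first two examples show that all the possibilities in the main theorems occur. In both, $Y_0$ is a finite connected complex with fundamental group $\pi$.

\begin{example}\label{Ex: all}
Any countable group acts by covering transformations on a simply connected locally finite complex $V$, and so on $Y_0\times V\times\R^3$. For this space $\Gamma\to\pi$ is an isomorphism. Any group which acts properly on the plane acts properly on $Y_0\times\R^2$, for which $\Gamma=\Z\times\pi$.
\end{example}

\begin{example}\label{Ex: product}
Given finitely generated $\Lambda_0,\dots,\Lambda_k\leq\pi$, choose maps of finite wedges of circles $R_i\to Y_0$ with these images on fundamental groups. Use them to attach $R_i\times[0,\infty)$ to $Y_0$ along $R_i\times\{0\}$, and call the result $Y$. By the computation in \cite[\S3]{GG}, the fundamental group at infinity of $Y\times\R$ is stable and is the double of $\pi$ along the $\Lambda_i$. Every virtually cyclic group acts properly on the factor $\R$.
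\end{example}

The remaining examples show that the hypotheses are needed.

\begin{example}
Attach a circle to $\R^3$ at each lattice point. The resulting space is one-ended and admits a covering action of $\Z^3$, but its fundamental group is infinitely generated. Its fundamental group at infinity is a strictly decreasing sequence of free groups, so it is pro-monomorphic but not stable.
\end{example}

\begin{example}
Along each circle $\mathbb S^1\times\{n\}\subseteq\mathbb S^1\times\R$, attach the mapping telescope of an inverse sequence of degree $2$ maps of circles. Then $\Z$ acts by covering transformations, the fundamental group is $\Z$, and (\ref{core}) holds with $C=\varnothing$. But there are infinitely many ends, and those of the telescopes are not stable.
\end{example}

\begin{proposition}
Let $G$ be a countably infinite locally finite group, and let $L_0\leftarrow L_1\leftarrow\cdots$ be any inverse sequence of finitely presented groups. Then $G$ acts by covering transformations on a simply connected one-ended locally finite complex whose fundamental group at infinity is represented by $\{L_n\}$.
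\end{proposition}

\begin{proof}
Realize the sequence by pointed cellular maps $f_n:B_{n+1}\to B_n$ of finite connected complexes. Write $G$ as a union of finite groups $1=G_0<G_1<\cdots$. The cosets $gG_n$ are the vertices of a locally finite one-ended tree, in which $gG_n$ is a child of $gG_{n+1}$. For $v=gG_n$, let $M_v$ be the $2$-skeleton of the subcomplex of the bar construction $EG$ spanned by $gG_n$. It is finite and simply connected.

We build a tree of spaces $X$. The vertex space at $v=gG_n$ is the product of $M_v$ with one copy of $B_{n-1}$ for each child of $v$. The edge from $v$ to its parent $v'$ carries $M_v\times B_n$. This maps to the space at $v$ by using $f_{n-1}$ in every $B_{n-1}$-coordinate. It maps to the space at $v'$ by including $M_v$ in $M_{v'}$ and including $B_n$ as the factor indexed by $v$. The group $G$ acts on $X$, translating the $M_v$ and permuting the other factors. There are equivariant maps to $EG$ and to the tree, so the action is free and proper.

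The part of $X$ over $v$ and its descendants is compact. It is simply connected by induction on $n$, because a finite direct product is generated by its factors. So $X$ is simply connected. Let $N_n$ be the complement of this part for $v=G_n$. The $N_n$ are connected and cofinal. For $m\geq n$, the children of $G_{m+1}$ other than $G_m$ kill all but one factor of the vertex group at $G_{m+1}$, leaving $L_m$. The edge from $G_{m+1}$ to $G_{m+2}$ identifies each element of $L_{m+1}$ with its image in $L_m$. Thus $\pi_1(N_n)=L_n$, and the bonds along the ray of base points are the given ones.
\end{proof}

Since each finite group embeds in such a $G$, the proposition also holds for finite groups.

\section{Proof of Theorem \ref{Th: double}: the edge groups}\label{Sec: edge groups}

In view of Proposition \ref{Prop: stable}, it remains to find a pair of rays whose wings have finitely generated stabilizers in $\pi$. If $F=1$, there is just one wing. If $F\neq1$ and some finitely generated subgroup of $G$ is not virtually cyclic, Lemma \ref{Lem: tripod} and Proposition \ref{Prop: three rays} give a pair whose wings are fixed by $\pi$. In the remaining case $G$ has an element of infinite order, and we use the following. Its last step is the familiar argument of Bieri--Neumann--Strebel \cite{BNS}.

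\begin{proposition}
Let $j\in G$ have infinite order and let $\rho_\pm=(j^{\pm i})_{i\geq0}$. Then the stabilizer $\Lambda\leq\pi$ of any wing $s$ is finitely generated.
\end{proposition}

\begin{proof}
Let $J=\langle j\rangle$, so that $T_K=JK$. By Remark \ref{Rem: natural}, $\wt J$ acts on $S$. Since there are finitely many $\pi$-orbits, the stabilizer of $s$ in $\wt J$ has the form $P=\Lambda\rtimes\langle t\rangle$, where $t$ covers $j^d$ for some $d>0$.

Choose large compacta $K\subseteq\inte K'$, and put $W=s_{K'}$. The stabilizer of $s_K$ in $\wt J$ is $P$, and $\Fr W\subseteq s_K\cap\Fr\wt T_{K'}$. So Lemma \ref{Lem: orbits} gives a compact $Q$ with $\Fr W\subseteq PQ$. Let $B$ be the finite set of those $\lambda\in\Lambda$ for which $Q$ meets some $\lambda t^iQ$. Put
\[
B_i=t^iBt^{-i},\qquad\Lambda_+=\langle B_i\mid i\geq0\rangle,\qquad\Lambda_-=\langle B_i\mid i\leq0\rangle.
\]
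If $\lambda t^iQ$ meets $\lambda't^kQ$, then $\lambda^{-1}\lambda'\in B_i$.

We first show that $\Lambda_+$ has finite index in $\Lambda$. The set
\[
D=\bigcup_{i\geq0}j^{di}p(Q)\ \cap\ \bigcup_{i<0}j^{di}p(Q)
\]
is compact. Label a point of $\Fr W-\wt D$ which lies in $\lambda t^iQ$ by $\lambda\Lambda_+$ if $i\geq0$, and by $0$ if $i<0$. These labels, in the free abelian group on $\Lambda/\Lambda_+$, are well defined. They are locally constant because the sets $\lambda t^iQ$ form a locally finite closed family. So they give a $\Lambda$-equivariant crossing number $c$ for paths in $\wt X-\wt D$.

By Lemma \ref{Lem: ratchet}, choose a large $K''\supseteq K'\cup p(Q)$ such that loops in $\wt A^+_{K''}$ contract in $\wt X-\wt D$. Let $\tau\subseteq A^+_{K''}$ be a tail of $\rho_+K'$, and let $\gamma$ be a path in $\wt A^+_{K''}$ from $\wt\tau$ to $s_{K''}$. It starts outside $W$ and ends in $W$. It meets no point labeled $0$, since those lie over $\rho_-K''$. Hence the coefficients of $c(\gamma)$ sum to $1$.

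For $\lambda\in\Lambda$, join the initial points of $\gamma$ and $\lambda\gamma$ in $\wt\tau$, and join their terminal points in $s_{K''}$. The function $1_W$ is constant on each new path, and the resulting loop lies in $\wt A^+_{K''}$. Therefore $\lambda c(\gamma)=c(\gamma)$. The support of $c(\gamma)$ is thus a finite nonempty invariant subset of $\Lambda/\Lambda_+$, so the index is finite.

Now $t\Lambda_+t^{-1}\leq\Lambda_+$, and the two have the same finite index in $\Lambda$. So they are equal, and $B_{-1}\subseteq\langle B_0,\dots,B_m\rangle$ for some $m$. Symmetrically, after increasing $m$, we have $B_1\subseteq\langle B_{-m},\dots,B_0\rangle$. Conjugating these inclusions by powers of $t$, we see inductively that $\langle B_{-m},\dots,B_m\rangle$ contains every $B_i$. So $\Lambda$ has a finitely generated subgroup of finite index.
\end{proof}

\section{Winding numbers}\label{Sec: winding}

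In this section we assume that $F$ is infinite cyclic and central in $\Gamma$. By Proposition \ref{Prop: stable}, every diverging pair then has exactly two wings $s,s'$, both fixed by $\pi$. For large $K$, let $e_{s,K}:\pi_1(N_K)\to\Z$ be the exponent sum of the edge $s_K$ in the word of a lifted loop. It is a homomorphism because $\pi$ fixes $s_K$.

Consider $\varinjlim H^1(N;\Z)=\operatorname{Hom}(\Gamma,\Z)$, where $N$ runs over the neighborhoods of infinity. Call an element a \emph{winding class} if
\begin{enumerate}
\item[(W1)] it takes the value $1$ on loops, arbitrarily far out, which contract in $X$ (equivalently, it maps $F$ onto $\Z$); and
\item[(W2)] for each compact $B$, it vanishes on the loops in $gB$ for all but finitely many $g\in G$.
\end{enumerate}

\begin{lemma}\label{Lem: winding}
There are exactly two winding classes, $\pm\omega$. For any diverging pair, $e_{s,K}$ represents one of them, independently of $K$, and $e_{s',K}$ represents the other.
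\end{lemma}

\begin{proof}
Lemma \ref{Lem: bridge} shows that $e_{s,K}$ satisfies (W1). For (W2) we may take $B$ connected. By divergence, for all but finitely many $g$ the set $gB$ lies in $N_K$ and misses one of $\rho_\pm K$, say $\rho_-K$. Then $gB$ either lies in $A_K^+$, or misses $A_K^+$ and so lies in $A_K^-$. In both cases $e_{s,K}$ vanishes on its loops.

Two winding classes agree on $F$ after a change of sign. Their difference is then the restriction of a homomorphism $\pi\to\Z$. By (W2) it vanishes on the loops in some translate of a full compactum, so it is zero. The assertions about signs follow by evaluating on a loop made of two bridges, taken at a high level $K'$ and far out.
\end{proof}

Fix a representative $w\in H^1(N;\Z)$ of $\omega$. Conditions (W1) and (W2) are $G$-invariant, so $g^*\omega=\varepsilon(g)\omega$ for a homomorphism $\varepsilon:G\to\{\pm1\}$. For a loop $\alpha$ in $gN$, put
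\[
w_g(\alpha)=\varepsilon(g)\,w(g^{-1}\alpha).
\]
Each $w_g$ agrees with $w$ outside some compactum. For each finite $\Sigma\subseteq G$, fix a compactum $E_\Sigma$ outside which $w$ and all $w_\sigma$, $\sigma\in\Sigma$, are defined and agree.

\begin{lemma}\label{Lem: vanish}
If $\rho=(g_i)$ has its steps in $\Sigma$, then $w_{g_0}$ vanishes on all loops in $X-\rho E_\Sigma$.
\end{lemma}

\begin{proof}
Such a loop $\alpha$ misses $g_iE_\Sigma$, so $w_{g_i}(\alpha)=w_{g_{i+1}}(\alpha)$ for every $i$. By (W2), $w_{g_i}(\alpha)=0$ for large $i$.
\end{proof}

Call a compactum $E$ \emph{admissible} for $\rho$ if $w$ is defined and vanishes on all loops in $X-\rho E$. By the lemma, all sufficiently large compacta are admissible for a given ray. Moreover, $E_\Sigma$ is admissible for every ray which starts at $1$ and has its steps in $\Sigma$.

\begin{lemma}\label{Lem: cross}
Let $\rho$ and $\rho'$ diverge from both members of a diverging pair $\rho_\pm$, and suppose they lie in different wings. Let $E$ be admissible for $\rho$ and $\rho'$. Then any path connected set containing tracks of both $\rho_+$ and $\rho_-$ meets $\rho E\cup\rho'E$.
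\end{lemma}

\begin{proof}
Say $\rho$ lies in $s$ and $\rho'$ in $s'$, and take $K\supseteq E$ sufficiently large. Let $\gamma$ and $\gamma'$ be projections of bridges across $s_K$ and $s_K'$, whose common endpoints lie over late points of the two tracks. If they are far enough out, then $\gamma$ misses $\rho'E$ and $\gamma'$ misses $\rho E$, by Proposition \ref{Prop: three rays}. Also $w(\gamma\ast\gamma'^{-1})=\pm1$, by Lemma \ref{Lem: winding}. If a path $\delta$ with the same endpoints missed $\rho E\cup\rho'E$, we would have $w(\gamma\ast\delta^{-1})=w(\gamma'\ast\delta^{-1})=0$, a contradiction.
\end{proof}

Let $\rho_1,\rho_2,\rho_3$ diverge pairwise. Choose tracks $r_i$ and admissible compacta $E_i$. On $r_i$ choose a point $x_i$ from which on $r_i$ misses $\rho_kE_k$ for both $k\neq i$. For $\{i,j,k\}=\{1,2,3\}$, let $\beta_{ij}$ be a path from $x_i$ to $x_j$ in $X-\rho_kE_k$. One is obtained by going out along $r_i$, taking a bridge across the wing of $\rho_i,\rho_j$ in which $\rho_k$ does not lie, and returning along $r_j$. Define
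\[
o(\rho_1,\rho_2,\rho_3)=w(\beta_{12}\ast\beta_{23}\ast\beta_{31}).
\]

\begin{lemma}\label{Lem: order}
The number $o(\rho_1,\rho_2,\rho_3)$ has the following properties.
\begin{enumerate}
\item It depends only on the parallel classes of the rays. Translating them by $g$ multiplies it by $\varepsilon(g)$.
\item It equals $\pm1$. For fixed $\rho_1,\rho_2$, the sign is determined by the wing in which $\rho_3$ lies.
\item On any set of pairwise diverging rays, $o$ is the orientation function of a cyclic order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two choices of $\beta_{ij}$ differ by a loop on which $w$ vanishes. Moving $x_i$ out along $r_i$ inserts a segment and its inverse. Choices made for larger $E_i$ are also valid for smaller ones. Now let $\rho_i'$ be parallel to $\rho_i$, with any tracks $r_i'$ and admissible sets $E_i'$. Take $E_i$ so large that $\rho_i'E_i'\subseteq\rho_iE_i$. Late points of $r_i$ are joined to late points of $r_i'$ within late tails of $\rho_iB$, for a fixed compact $B$, and these tails miss $\rho_kE_k$ for $k\neq i$. Inserting such paths and their inverses turns a loop for the $\rho_i$ into one for the $\rho_i'$. Finally, for large $E_i$ the loop lies where $g^*w=\varepsilon(g)w$.

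(2) Put $\rho_+=\rho_1$ and $\rho_-=\rho_2$, and let $\rho_3$ lie in $s$. Fix a large $K_0$. Take every $E_i$ to be a compactum $K\supseteq K_0$ so large that $w=\pm e_{s,K_0}$ on $N_K$. Take the $x_i$ late, with $x_3\in p(s_K)$, and let $\beta_{12}$ be the projection of a bridge across $s_K'$. Necessarily $\beta_{23}$ lies in $A_K^-$ and $\beta_{31}$ lies in $A_K^+$. So the word of the loop is $s_K's_K^{-1}$, and $e_{s,K_0}$ takes the value $-1$ on it. Now apply Lemma \ref{Lem: winding}.

(3) Given four rays, choose the $E_i$ and $x_i$ for all four at once. Represent $w$ by a cocycle, so that it can be evaluated on paths. By admissibility there are integers $f_k(i)$ such that each path from $x_i$ to $x_j$ in $X-\rho_kE_k$ has value $f_k(j)-f_k(i)$. Putting $a_{ij}=f_j(i)-f_i(j)$, we get
\[
o(\rho_i,\rho_j,\rho_k)=a_{ij}+a_{jk}+a_{ki}.
\]
So $o$ is alternating and satisfies the cocycle identity. A function with these properties and with values $\pm1$ defines a cyclic order.
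\end{proof}

\begin{lemma}\label{Lem: loops}
Let $H\leq G$ be finitely generated and not virtually free, and let $\phi:\Delta\to X$ be an equivariant map of a Cayley graph of $H$. Then outside every ball of $\Delta$ there is an edge loop $\alpha$ with $w(\phi\alpha)\neq0$.
\end{lemma}

\begin{proof}
Suppose instead that $w\circ\phi$ is defined and vanishes on all edge loops outside the $R$-ball about $1$. Then $w_h\circ\phi$ vanishes on all edge loops outside the $R$-ball about $h$, for each $h\in H$.

Let $\Sigma$ be the symmetric generating set, and let $\rho_1,\rho_2,\rho_3$ be as in Lemma \ref{Lem: tripod}(3), with tracks $\phi\rho_i$. Choose a subray $\rho_k'$ of $\rho_k$, starting at a vertex $h_k$, so late that the other two rays miss the $R$-ball about $h_k$ and their tracks miss $\rho_k'E_\Sigma$. Let $K\supseteq E_\Sigma$ be a compactum which contains the images of these three balls, and outside which each $w_{h_k}$ agrees with $w$.

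Define the $\beta_{ij}$ using $E_i=K$ and $x_i=\phi(v_i)$, where $v_i$ is a late vertex of $\rho_i$. Since the rays determine the same end, we may assume that $v_i$ is joined to $v_j$ by an edge path whose image $\gamma_{ij}$ misses $K$. Let $\delta_{ij}$ run from $x_j$ to $x_i$ along the two tracks. Then $w_{h_k}(\gamma_{ij}\ast\delta_{ij})=0$ by supposition, and $w_{h_k}(\beta_{ij}\ast\delta_{ij})=0$ by Lemma \ref{Lem: vanish} applied to $\rho_k'$. Since $\gamma_{ij}$ and $\beta_{ij}$ miss $K$, it follows that $w(\gamma_{ij}\ast\beta_{ij}^{-1})=0$. Adding the three equations gives
\[
w(\gamma_{12}\ast\gamma_{23}\ast\gamma_{31})=o(\rho_1,\rho_2,\rho_3)=\pm1.
\]
As $K$ is arbitrarily large, this contradicts the supposition.
\end{proof}

\section{Proof of Theorem \ref{Th: groups}}\label{Sec: groups}

Assume that alternative (1) fails, so that $F\neq1$. We consider three cases, according to the finitely generated subgroups of $G$. In the second and third, Lemma \ref{Lem: tripod} and Proposition \ref{Prop: three rays} show that $\Gamma=\Z\times\pi$, so \S\ref{Sec: winding} applies.

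\subsection{Every finitely generated subgroup is virtually cyclic}

We show that $G$ is virtually cyclic by adapting Hopf's argument on ends \cite{Ho}. Choose $j\in G$ of infinite order, and put $J=\langle j\rangle$ and $\rho_\pm=(j^{\pm i})$. Each $g\in G$ conjugates some nontrivial power of $j$ to itself or to its inverse. So $G$ preserves the pair of parallel classes, and $\wt G$ acts on $S$.

For a closed set $R$ contained in some $\wt T_K$, let $s(R)$ be the component of $\wt X-R$ containing $s_K$. Thus $(gs)(gR)=g(s(R))$ for $g\in\wt G$. Now fix $R=\wt T_K$ with $K$ large. Then $R$ is connected, and $s\mapsto s(gR)$ is injective for every $g\in\wt G$. Let $H$ be the virtually cyclic group generated by $j$ and the elements $h$ with $hK\cap K\neq\varnothing$. If $G$ is not virtually cyclic, then $H$ has infinite index.

Let $g\in\wt G-\wt H$, so that $gR\cap R=\varnothing$. Let $W$ be the component of $\wt X-R$ containing $gR$, and let $W'$ be the component of $\wt X-gR$ containing $R$. If $s(R)\neq W$, then the connected set $s(R)\cup R$ misses $gR$, and so lies in $W'$. Since $s(R)$ meets $s(gR)$, this gives $s(gR)=W'$. Hence every wing satisfies $s(R)=W$ or $s(gR)=W'$, and each equation holds for at most one wing. As $F\neq1$, there are exactly two wings, and one of them has $s(R)=W$ and $s(gR)\neq W'$.

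The subgroup of $\wt G$ fixing both wings thus has index at most $2$, so we may take $g$ in that subgroup. Then $gW=s(gR)\neq W'$. So the connected set $gW\cup gR$ misses $R$, and therefore lies in $W$. Consequently $g^nR\subseteq W$ for all $n\geq1$. But some positive power of $g$ lies in $\wt J$ and preserves $R$. This contradiction proves that alternative (3) holds.

\subsection{Some finitely generated subgroup is not virtually free}

\begin{proposition}
A finitely generated subgroup $H\leq G$ which is not virtually free acts cocompactly on $X$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the Cayley graph for a finite symmetric generating set $\Sigma$. Let $\phi:\Delta\to X$ be equivariant, and put $E=E_\Sigma$. Suppose the action is not cocompact.

We first find a component $U$ of $X-HE$ which is invariant under an infinite finitely generated subgroup of $H$; compare \cite[\S\S5--6]{GGM2}. Choose compacta with $E\subseteq\inte E'$ and $E'\subseteq\inte E''$, such that $HE'$ is full. A component of $X-HE'$ not contained in $HE''$ meets $\Fr(HE'')$. By Lemma \ref{Lem: orbits} such components fall into finitely many orbits, so one of them, $U'$, is unbounded. Its complement is also unbounded and $X$ is one-ended, so $\Fr U'$ is noncompact. It is connected by Lemma \ref{Lem: frontier}.

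Let $U$ be the component of $X-HE$ containing $\overline{U'}$, and let $P\leq H$ be its stabilizer. By Lemma \ref{Lem: orbits}, $\Fr U'\subseteq U\cap\Fr(HE')\subseteq PQ$ for some compact $Q$. Let $P_0$ be generated by the finitely many $a\in P$ with $aQ\cap Q\neq\varnothing$. The sets $aP_0Q$, one for each coset, form a disjoint locally finite closed family. So one of them contains $\Fr U'$, and $P_0$ is infinite.

By Lemma \ref{Lem: vanish}, $w$ vanishes on all loops in $U$. A Cayley graph of $P_0$ maps equivariantly into $U$, so $P_0$ is virtually free by Lemma \ref{Lem: loops}. It therefore has an element $j$ of infinite order. Put $J=\langle j\rangle$ and $\rho_\pm=(j^{\pm i})$. Both rays have tracks in $U$.

Let $s$ be either wing of this pair. Fix a large $K$ and put $V=p(s_K)$. This is a $j^2$-invariant component of $X-JK$. For every large $K'\supseteq K$, we have $w=\pm e_{s,K'}$ near infinity. So by Lemma \ref{Lem: loops}, $\phi(\Delta)$ meets $p(s_{K'})\subseteq V-JK'$. Thus $\phi^{-1}(V)$ contains points arbitrarily far from $J$, whereas $\phi^{-1}(JK)$ lies at distance less than some $i_0$ from $J$. It follows that there are arbitrarily long shortest edge paths from $J$ to vertices of $\Delta$ which lie in $\phi^{-1}(V)$ after their first $i_0$ edges.

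Translate these paths by powers of $j^2$ so that they start at $1$ or $j$, and take a limit. We obtain a ray in $\Delta$ whose $i^{\text{th}}$ vertex is at distance $i$ from $J$. It diverges from $\rho_\pm$ and lies in $s$. After changing an initial segment it starts at $1$, and then $E$ is admissible for it. Doing this for both wings and applying Lemma \ref{Lem: cross}, we find that $U$ meets $HE$. This is a contradiction.
\end{proof}

It follows that $\wt G$ acts properly and cocompactly on the simply connected space $\wt X$, so it is finitely presented \cite[I.8]{BH}. Since $\pi$ is finitely generated, $G=\wt G/\pi$ is finitely presented too. It is not virtually free, since it contains $H$. Let $\Delta^2$ be the Cayley complex of a finite presentation, and map its $1$-skeleton equivariantly into $X$ by $\phi$. There is an isomorphism of $G$-modules
\[
H^2(G;\Q G)\cong\varinjlim H^1(\Delta^2-L;\Q),
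\]
where $L$ runs over the compacta; see \cite{GM1} or \cite[Ch.13]{Ge}.

By (W2), $w\circ\phi$ vanishes on the boundaries of all but finitely many $2$-cells, so it defines an element of the right-hand side. This element is nonzero by Lemma \ref{Lem: loops}, and each $g$ multiplies it by $\varepsilon(g)$. Theorem \ref{Th: Bowditch} now shows that $G$ is virtually a closed surface group. This gives alternative (2), and also the last assertion of Theorem \ref{Th: groups}.

\subsection{The remaining case}

Now $G$, which is countable because it acts properly, is the union of a chain $H_1\leq H_2\leq\cdots$ of finitely generated virtually free groups, none of them virtually cyclic. We construct an action on the circle to which Theorem \ref{Th: convergence} applies.

The boundary $\partial H_n$ is the Cantor set of ends of $H_n$. Finitely generated subgroups of virtually free groups are undistorted, so $\partial H_n$ embeds in $\partial H_{n+1}$. Thus $G$ acts on the set $\partial G=\bigcup\partial H_n$. Geodesic rays representing the same point are parallel, and those representing distinct points diverge. By Lemma \ref{Lem: order}, $o$ defines a cyclic order on $\partial G$, which each element of $G$ preserves or reverses.

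\begin{lemma}\label{Lem: boundary}
Let $H$ be one of the $H_n$.
\begin{enumerate}
\item The function $o$ is locally constant on distinct triples in $\partial H$.
\item The elements $g\in G$ for which a pair of points of $g\,\partial H$ separates a pair of points of $\partial H$, all four being distinct, lie in a single $H_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:\Delta\to X$ be an equivariant map of the Cayley graph for a finite symmetric generating set $\Sigma$ of $H$. Put $E=E_\Sigma$.

(1) Let a sequence of triples converge to a triple of distinct ends. After passing to a subsequence, we can represent them by geodesic rays $\rho_i^l$ from $1$ which converge pointwise to rays $\rho_i$ representing the limit. Some ball about $1$, of radius $R$, separates the three limiting ends. So for all large $l$, we have $d(\rho_i^l(t),\rho_k^l)\geq t-R$ whenever $i\neq k$. Hence for one sufficiently large $t$, the set $E$ and the points $x_i=\phi\rho_i(t)$ can be used to define $o$ both for the limit and for all large $l$. A path $\beta_{ij}$ which misses $\rho_kE$ meets only finitely many translates of $E$, so it also misses $\rho_k^lE$ for large $l$. The same loop therefore computes $o$ for all these triples.

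(2) Represent the pair in $\partial H$ by geodesic rays from $1$. By Lemma \ref{Lem: order}(2), they lie in different wings of the other pair, whose members have tracks in $g\phi(\Delta)$. By Lemma \ref{Lem: cross}, $g\phi(\Delta)$ meets $HE$. Since $\phi(\Delta)=HB$ for some compact $B$, we get $g\in H\Phi H$, where $\Phi$ is the finite set $\{a\in G\mid aB\cap E\neq\varnothing\}$.
\end{proof}

Write $(\xi,\eta)=\{\zeta\mid o(\xi,\zeta,\eta)=1\}$. By (1), each such interval meets each $\partial H_n$ in an open set. Choose nonatomic Borel probability measures $\mu_n$ of full support on $\partial H_n$, and put $\mu=\sum2^{-n}\mu_n$. Every nonempty interval has positive measure. Fix $\xi_0\in\partial G$, and define $q:\partial G\to\R/\Z$ by $q(\xi_0)=0$ and $q(\xi)=\mu(\xi_0,\xi)$. Then
\[
q(\eta)-q(\xi)\equiv\mu(\xi,\eta)\pmod1.
\]
By (1) and dominated convergence, $q$ is continuous on each $\partial H_n$.

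The image of $q$ is dense. For suppose that $\mu(\xi_0,\xi)$ never lies strictly between $a$ and $b$, where $0<a<b<1$. The set of $\xi$ with $\mu(\xi_0,\xi)\leq a$ is, apart from at most one point, a nested union of intervals of measure at most $a$. Each $\partial H_n$ is second countable, so this set has measure at most $a$. Likewise the remaining points have measure at most $1-b$. This contradicts $\mu(\partial G)=1$.

Distinct points have the same image exactly when one of the two intervals between them is empty, and this condition is $G$-invariant. Also, $q$ preserves the orientation of triples with distinct images. So each $g\in G$ induces a bijection of the dense set $q(\partial G)$ which preserves or reverses the cyclic order. It extends uniquely to a homeomorphism of the circle. Thus $G$ acts on the circle, and $q$ is equivariant.

It remains to prove that the action on distinct triples is proper. Let $I_1,I_2,I_3$ be disjoint closed arcs with endpoints in $q(\partial G)$, and let $I_1',I_2',I_3'$ be another such family. A compact set of distinct triples is covered by finitely many products of this kind. So it suffices to show that
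\[
\Omega=\{g\in G\mid gI_k\cap I_k'\neq\varnothing\text{ for }k=1,2,3\}
\]
is finite.

Choose two points of $q(\partial G)$ in each of the three gaps between the $I_k$, forming a set $Q$. Choose $Q'$ similarly for the $I_k'$, and take $n$ with $Q\cup Q'\subseteq q(\partial H_n)$. Given $g\in\Omega$, pick $z_k\in gI_k\cap I_k'$. Each of the three open arcs between the $z_k$ contains a point of $gQ$ and a different point of $Q'$. Going around these six points, we pass between the two kinds at least three times, and hence at least four times. So a pair from $gQ$ separates a pair from $Q'$. By Lemma \ref{Lem: boundary}(2), $\Omega\subseteq H_m$ for some $m$. Increase $m$ so that the endpoints of the $I_k$ lie in $q(\partial H_m)$.

Suppose $\Omega$ is infinite. The group $H_m$ acts on its boundary as a convergence group \cite{Bo1}. So there are $g_i\in\Omega$ and $\xi,\eta\in\partial H_m$ such that $g_i\zeta\to\xi$ for all $\zeta\in\partial H_m-\{\eta\}$. At least two of the $I_k$ miss $q(\eta)$, and for those the endpoints of $g_iI_k$ converge to $q(\xi)$. After passing to a subsequence, either such an arc $g_iI_k$ shrinks to $q(\xi)$, or its complement does. In the latter case the other two arcs shrink to $q(\xi)$. So in any case two of the three arcs shrink to $q(\xi)$. Then $q(\xi)$ belongs to two of the disjoint arcs $I_k'$, which is impossible.

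Hence $\Omega$ is finite. By Theorem \ref{Th: convergence}, $G$ acts properly by isometries on the hyperbolic plane, and alternative (2) holds. This completes the proof of Theorem \ref{Th: groups}. \qed

\end{document}
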